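# Sharp n-term approximation of generalized Lévy processes, and the optimality of wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Ls=w$, where $w$ is a Lévy white noise on the torus. Fageot, Unser and Ward bounded the exponent of the best $n$-term wavelet approximation of $s$ between two expressions involving the upper and lower Blumenthal–Getoor indices. We show that the upper index alone determines the exponent. We also find the almost sure order of the error up to constants under a doubling condition, and prove that no orthonormal basis does better. The same estimates give a necessary and sufficient test for Besov regularity. For gamma and Laplace noises we obtain stretched-exponential decay with the exact constant.

## 1. Setting and previous results

### The model

We work with real, mean-zero distributions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and $B^\tau_{p,q}$ denotes the corresponding Besov space. As in [FUW], $L$ is a real Fourier multiplier that is *$\gamma$-admissible*: it is an isomorphism $B^{\tau+\gamma}_{p,q}\to B^\tau_{p,q}$ for all $\tau\in\mathbb R$ and $0<p,q\le\infty$. In particular, $|\widehat L(k)|\asymp|k|^\gamma$ for $k\ne0$.

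Let $w$ be a Lévy white noise with exponent $\Psi$, Gaussian variance $\sigma^2$ and Lévy measure $\nu$. Thus
$$\mathbb E e^{i\langle w,f\rangle}=\exp\int\Psi(f(y))\,dy,\qquad -\operatorname{Re}\Psi(\xi)=\frac{\sigma^2\xi^2}2+\int(1-\cos x\xi)\,\nu(dx).$$
We study $s=L^{-1}w$. For bounded mean-zero $f$ and any $t>0$, the Lévy–Itô decomposition reads
$$\langle w,f\rangle=\sigma W(f)+\int_{|x|\le t}xf(y)\,\widetilde\Pi(dy,dx)+\int_{|x|>t}xf(y)\,\Pi(dy,dx).\tag{1}$$
Here $W$ is Gaussian white noise, $\Pi$ is an independent Poisson measure with intensity $dy\,\nu(dx)$, and $\widetilde\Pi$ is its compensated version. No drift appears, because $\int f=0$.

We assume throughout that $\sigma>0$ or $\nu(\mathbb R)=\infty$. This excludes only compound Poisson noise, for which see [FUW, AF2]. We make no symmetry or moment assumption.

Pruitt's function [Pr]
$$h(t)=\frac{\sigma^2}{t^2}+\int\min\Big(1,\frac{x^2}{t^2}\Big)\nu(dx)$$
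is then a continuous decreasing bijection of $(0,\infty)$. Put $r=h^{-1}$. Since $t^2h(t)$ decreases to $\sigma^2$ as $t\downarrow0$,
$$t\,r(t)^2\ \text{ is nonincreasing and tends to }\sigma^2\text{ as }t\to\infty.\tag{2}$$

Let $\beta$ and $\underline\beta$ be the upper and lower limits of $\log h(t)/\log(1/t)$ as $t\to0$. Equivalently,
$$\liminf_{t\to\infty}\frac{-\log r(t)}{\log t}=\frac1\beta,\qquad \limsup_{t\to\infty}\frac{-\log r(t)}{\log t}=\frac1{\underline\beta}.\tag{3}$$
The number $\beta$ is the usual Blumenthal–Getoor index [BG]. It agrees with the upper index of [FUW], defined there through $|\Psi|$, once the irrelevant drift is removed in the finite-variation case. The lower index of [FUW] is
$$\beta'=\inf\{b>0:\liminf_{|\xi|\to\infty}|\Psi(\xi)|/|\xi|^b=0\}.$$

### Wavelets

Put $N_j=2^{jd}$. Let $\psi_\lambda$, for $\lambda\in\Lambda_j$ and $j\ge0$, be a periodized Daubechies orthonormal basis of the mean-zero functions in $L_2$. Here $|\Lambda_j|=(2^d-1)N_j$.

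We use the following characterization [Tr, §1.3]. If the smoothness of the wavelets exceeds $\max(\tau,\,d(1/p-1)_+-\tau)$, then
$$f\mapsto\big(N_j^{\tau/d+1/2-1/p}\langle f,\psi_\lambda\rangle\big)_{j,\lambda}\quad\text{is an isomorphism of }B^\tau_{p,q}\text{ onto }\ell_q(\ell_p(\Lambda_j)).\tag{W}$$

**Convention.** As in [FUW], the wavelets are taken sufficiently smooth. The required smoothness is deterministic and depends only on the data of the statement in question.

Fix $0<p\le\infty$ and $\tau\in\mathbb R$. Let
$$z_\lambda=N_j^{\tau/d+1/2-1/p}\langle s,\psi_\lambda\rangle,$$
and let $z_1^*\ge z_2^*\ge\cdots$ be the decreasing rearrangement of $(|z_\lambda|)$. By (W), the best $n$-term error in $B^\tau_{p,p}$ is equivalent to
$$E_n=\Big(\sum_{m>n}(z_m^*)^p\Big)^{1/p},$$
with a supremum if $p=\infty$. The *compressibility* of [FUW] is
$$\kappa=\liminf_{n\to\infty}\frac{-\log E_n}{\log n}.$$
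We write $\overline\kappa$ for the corresponding upper limit. Finally, set
$$\theta=\frac{\gamma-\tau}d,\qquad a=\theta-1+\frac1p,\qquad u(t)=t^{-a}r(t),\qquad R(t)=t^{1/p}u(t)=t^{1-\theta}r(t).$$

### Best previously known results

The main theorem of Fageot, Unser and Ward [FUW] treats $\sigma=0$ and $a>0$. When $s\in B^\tau_{p,p}$, it gives
$$\theta-1+\frac1\beta\ \le\ \kappa\ \le\ \theta-1+\frac1{\beta'}\quad\text{a.s.}\tag{4}$$
For $\beta=0$ it gives arbitrarily fast polynomial decay. The case $\beta'<\beta$ is posed there as an open problem. Even when $\beta'=\beta$, (4) leaves a factor $n^{o(1)}$ undetermined.

The underlying regularity theorem is due to Aziznejad and Fageot [AF1]. It places the critical Besov smoothness of a non-Gaussian noise between $d/\max(p,\beta)-d$ and $d/\max(p,\beta')-d$, and also leaves the gap open. See [FW] for an overview, [CKR, Ve] for Gaussian and stable cases, and [GR] for general criteria for cylindrical Lévy processes.

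For Gaussian vectors, the Karhunen–Loève basis is optimal for $n$-term approximation up to a constant [LT]; see also [GJL]. I know of no previous optimality theorem over all bases for general Lévy-driven processes. Aurzada and Dereich [AD] use the function $h$ for the different problem of coding one-dimensional Lévy processes. They find a coding error $\exp(-\Theta(\sqrt n))$ for the gamma process.

## 2. New results

Constants $c,C$, and those implicit in $\asymp$, are positive and deterministic. They may change from line to line. We write $C_w$ for an almost surely finite random constant.

**Theorem 1 (two-sided bound).** Let $a>0$ and $A\ge1$, and put
$$U(n)=\sup_{1\le t\le n}(t/n)^Au(t).$$
Almost surely, for all large $n$,
$$c\,u(Cn)\le z_n^*\le C\,U(n).$$

Call a positive nonincreasing function $\omega$ on $[1,\infty)$ *doubling* if $\inf_t\omega(2t)/\omega(t)>0$.

**Theorem 2 (approximation rates).** Let $a>0$. The following statements hold almost surely.

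**(a) Exact exponent.** If $\beta>0$ and $\theta>1-1/\beta$, then
$$\kappa=\frac{\gamma-\tau}d+\frac1\beta-1.$$

**(b) Exact order.** If $r$ is doubling, then for large $n$,
$$z_n^*\asymp u(n),\qquad E_n\asymp\Big(\sum_{m>n}u(m)^p\Big)^{1/p}.$$
If also $\theta>1/2$, then $E_n\asymp n^{1-\theta}r(n)$.

**(c) All doubling rates, for every noise.** If $\theta>1/2$ and $\omega$ is doubling, then
$$\limsup_{n\to\infty}\frac{E_n}{\omega(n)}\asymp\limsup_{t\to\infty}\frac{R(t)}{\omega(t)},$$
including the values $0$ and $\infty$.

**(d) Role of the lower index.** If $\theta>1/2$, then $\overline\kappa\le\theta-1+1/\underline\beta$. Moreover, $\overline\kappa$ exceeds any prescribed smaller number when the wavelets are smooth enough.

The condition $\theta>1-1/\beta$ in (a) is the natural one: if $\theta<1-1/\beta$, then $s\notin B^\tau_{p,p}$ by Theorem 4 below. The condition $\theta>1/2$ follows from $a>0$ when $p\ge2$.

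Here are three consequences.

* Let $0<\beta<2$, $x_k=2^{-k!}$ and $\nu=\sum_kx_k^{-\beta}(\delta_{x_k}+\delta_{-x_k})$, with no drift or Gaussian part. Then $\Psi(2\pi/x_k)\to0$, so $\beta'=0$ and (4) gives no finite upper bound. Part (a) determines $\kappa$.
* If $h(t)\asymp t^{-\alpha}$ near $0$ and $\theta>1-1/\alpha$, then $E_n\asymp n^{-(\theta-1+1/\alpha)}$, with no logarithmic factor. This covers stable, tempered stable and inverse Gaussian noises.
* Let $\theta>1/2$. By (2), (b) and (c), $E_n\asymp n^{1/2-\theta}$ if $\sigma>0$, whereas $E_n=o(n^{1/2-\theta})$ if $\sigma=0$. So pure-jump processes are strictly more compressible than Gaussian ones, even when $\beta=2$.

For an orthonormal basis $\mathcal B$ of a real Hilbert space, let $E_n(f;\mathcal B)$ be the distance from $f$ to the set of linear combinations of $n$ elements of $\mathcal B$.

**Theorem 3 (no basis does better).** Let $\gamma>d/2$, $p=2$ and $\tau=0$. There are constants depending only on $L$ and $d$ such that, for every orthonormal basis $\mathcal B$ of $L_2(\mathbb T^d)$ and every $n\ge1$,
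$$\mathbb P\big(E_n(s;\mathcal B)\le c\,R(Cn)\big)\le e^{-2n}.\tag{5}$$
Consequently:

**(i)** Let $\mathcal L_n$ be a deterministic family of at most $e^n$ orthonormal bases. Almost surely, for large $n$,
$$\min_{\mathcal B\in\mathcal L_n}E_n(s;\mathcal B)\ge cR(Cn).$$
If $r$ is doubling, this minimum is at least a constant times the wavelet error $E_n$.

**(ii)** Let $\mathcal D_n\subset L_2$ be arbitrary deterministic sets with at most $\exp(n^{o(1)})$ elements. Almost surely, best $n$-term approximation from $\mathcal D_n$ has compressibility exponent at most $\gamma/d+1/\beta-1$.

**Theorem 4 (Besov regularity).** Let $0<p<\infty$, $0<q\le\infty$ and $\tau<\gamma+d/p-d$. If
$$\big(2^{j(\tau-\gamma+d)}\,r(2^{jd})\big)_{j\ge0}\in\ell_q,$$
then $s\in B^\tau_{p,q}$ almost surely. Otherwise $s\notin B^\tau_{p,q}$ almost surely.

In particular, for $p<\beta$ the critical smoothness of $w$ is $d/\beta-d$, whatever the value of $\beta'$.

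Since the case $p\ge\beta$ was known, this closes the smoothness gap in [AF1].

For the last result, write $\bar\nu(t)=\nu(\{|x|>t\})$. Take $d=1$ and a mother wavelet $\psi$ with at least $k+1$ vanishing moments. Let $\chi$ be the compactly supported function with $\chi^{(k)}=\psi$, and let $\ell$ be the measure of $\{\chi\neq0\}$.

**Theorem 5 (index zero).** Let $d=1$, $L=(d/dy)^k$ with $k\ge1$, and $a>0$. Suppose that $\sigma=0$ and $\bar\nu(t)\sim b\log^\rho(1/t)$ as $t\to0$, where $b,\rho>0$. Then, almost surely,
$$-\log E_n\sim\Big(\frac{(\rho+1)\,a\log2}{b\,\ell}\;n\Big)^{1/(\rho+1)}.$$

For example, the Laplace noise $\Psi(\xi)=-\log(1+\xi^2)$ has $b=2$ and $\rho=1$. For $k=1$, its $L_2$ error satisfies $-\log E_n\sim\sqrt{n\log2/(2\ell)}$.

## 3. A small-ball inequality valid in every basis

The lower bounds in Theorems 1–4 all come from the two results of this section. We consider measurable mean-zero maps $\Phi$ from $\mathbb T^d$ to a real separable Hilbert space $H$ such that
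$$\|\Phi(y)\|^2\le N\quad\text{for all }y,\qquad \int\langle\Phi(y),v\rangle^2dy\le\|v\|^2\quad\text{for all }v\in H.\tag{6}$$

We use Talagrand's transport inequality [Ta]. If a law on $\mathbb R^m$ has relative entropy $\mathcal H$ with respect to the standard Gaussian law, then a vector $g'$ with this law can be coupled with a standard Gaussian vector $g$ so that $\mathbb E\|g-g'\|^2\le2\mathcal H$.

**Lemma 6.** Suppose that $H=\mathbb R^m$ and that (6) holds. Then $Y=\langle w,\Phi\rangle/(\sqrt N\,r(N))$ satisfies
$$\mathbb E e^{-\|Y\|^2/2}\le\exp\Big(-\frac16\int\|\Phi\|^2\Big).$$

*Proof.* Write $r=r(N)$. Let $g$ be an independent standard Gaussian vector and put $G(y)=\langle g,\Phi(y)\rangle/\sqrt N$. Define
$$F_\rho(g)=\frac N{\min(1,\rho^2)}\int(1-\cos\rho G(y))\,dy\quad(\rho>0),\qquad F_0(g)=\frac N2\int G^2.$$
Since $h(r)=N$, the measure
$$\mu(dx)=\frac{\sigma^2}{Nr^2}\delta_0(dx)+\frac1N\min(1,x^2/r^2)\,\nu(dx)$$
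is a probability measure. We apply Jensen's inequality, as in Esseen's treatment of concentration functions [Es]:
$$\mathbb Ee^{-\|Y\|^2/2}=\mathbb E_g\mathbb E_we^{i\langle g,Y\rangle}\le\mathbb E_g\exp\Big(-\int F_{|x|/r}(g)\,\mu(dx)\Big)\le\sup_{\rho\ge0}\mathbb Ee^{-F_\rho(g)}.$$

*Reduction to $\rho\le1$.* Let $Z=N^{-1/2}\sum_{i\le K}\varepsilon_i\Phi(y_i)$. Here $K$ is Poisson with mean $N$, the $y_i$ are uniform on $\mathbb T^d$, and the $\varepsilon_i$ are random signs, all independent. For $\rho\ge1$ we have $e^{-F_\rho(g)}=\mathbb E_Ze^{i\rho\langle g,Z\rangle}$. Hence
$$\mathbb Ee^{-F_\rho(g)}=\mathbb Ee^{-\rho^2\|Z\|^2/2},$$
which is nonincreasing in $\rho$. It therefore suffices to treat $F=F_\rho$ with $0\le\rho\le1$.

*The case $\rho\le1$.* For $0<\rho\le1$,
$$\sqrt{F(g)}=\frac{\sqrt{2N}}{\rho}\,\|\sin(\rho G/2)\|_{L_2}.$$
By (6), this function of $g$ is $2^{-1/2}$-Lipschitz. Thus
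$$F(g)\le2F(g')+\|g-g'\|^2.$$
Also $1-e^{-x}\ge3x/4$ on $[0,1/2]$, so
$$\mathbb EF(g)=\frac N{\rho^2}\int\big(1-e^{-\rho^2\|\Phi\|^2/(2N)}\big)\ge\frac38\int\|\Phi\|^2.$$
Both inequalities extend to $\rho=0$ by passing to the limit.

Put $J=\mathbb Ee^{-F(g)}$, and let $g'$ have density $e^{-F}/J$ with respect to the Gaussian law. Its relative entropy is $\mathcal H=-\mathbb EF(g')-\log J$. Talagrand's coupling gives
$$\mathbb EF(g)\le2\mathbb EF(g')+2\mathcal H=-2\log J.$$
Hence $J\le\exp(-\frac3{16}\int\|\Phi\|^2)$, and $3/16>1/6$. ∎

**Proposition 7.** Let $0<\delta\le1$, and let $P$ be an orthogonal projection in $H$ of rank at most $N$. Suppose that $\Phi$ takes values in $\ker P$, satisfies (6), and has $\int\|\Phi\|^2\ge\delta N$. Let $S$ be a random element of $H$ such that, for each $v\in\ker P$,
$$\langle S,v\rangle=\big\langle w,\langle\Phi(\cdot),v\rangle\big\rangle\quad\text{a.s.}$$
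Put $c_\delta=\delta/(48\log(6/\delta))$. Then, for every orthonormal basis $\mathcal B=(e_k)$ of $H$ and every integer $0\le n\le c_\delta N$,
$$\mathbb P\big(E_n(S;\mathcal B)\le c_\delta\,N\,r(N)\big)\le e^{-c_\delta N}.$$

*Proof.* There may be infinitely many choices of $n$ coordinates, so a union bound is not available. We delete a random set of coordinates instead.

Put $Y=S/(\sqrt Nr(N))$. Define a symmetric operator $T$ by $\langle Tv,v\rangle=\int\langle\Phi,v\rangle^2$. Then $0\le T\le I-P$ and $\delta N\le\operatorname{tr}T\le N$. For every orthogonal projection $Q$ with $QP=0$,
$$\mathbb Ee^{-\|QY\|^2/2}\le e^{-\operatorname{tr}(TQ)/6}.\tag{7}$$
For $Q$ of finite rank this is Lemma 6 applied to $Q\Phi$. The general case follows by increasing limits.

*Step 1: deleting a fixed set.* Let $\Delta$ be a set of indices, and let $D$ project onto the closed span of $\{e_k:k\notin\Delta\}$. Let $P'$ project onto $D(\operatorname{ran}P)$.

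For $v\in\operatorname{ran}P$, the vector $Dv$ lies in $\operatorname{ran}P'$, and $v-Dv$ is orthogonal to $\operatorname{ran}P'$. Hence $P'P=DP$. So $Q=D-P'$ is an orthogonal projection with $Q\le D$ and $QP=0$. Moreover,
$$\operatorname{tr}(TP')\le\operatorname{tr}((I-P)P')=\operatorname{rank}P'-\operatorname{tr}(DP)\le\operatorname{tr}((I-D)P).$$
Put $b_k=\langle(T+P)e_k,e_k\rangle$. Then $0\le b_k\le1$, $\sum_kb_k\le2N$, and the last display gives
$$\operatorname{tr}(TQ)\ge\delta N-\sum_{k\in\Delta}b_k.$$
By (7),
$$\mathbb Ee^{-\|DY\|^2/2}\le\exp\Big(-\frac{\delta N}6+\frac16\sum_{k\in\Delta}b_k\Big).\tag{8}$$

*Step 2: deleting a random set.* Put each index into $\Delta$ with probability $\epsilon=\delta/6$, independently of the other indices and of $Y$. Since $e^{b/6}-1\le b/4$ on $[0,1]$,
$$\mathbb E_\Delta\exp\Big(\frac16\sum_{k\in\Delta}b_k\Big)=\prod_k\big(1+\epsilon(e^{b_k/6}-1)\big)\le e^{\epsilon N/2}=e^{\delta N/12}.$$
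Given $Y$, the set $\Delta$ contains the indices of its $n$ largest coordinates with probability at least $\epsilon^n$. In that case $\|DY\|\le E_n(Y;\mathcal B)$. Averaging (8) over $\Delta$ therefore gives
$$\epsilon^n\,\mathbb E\exp\big(-E_n(Y;\mathcal B)^2/2\big)\le e^{-\delta N/12}.$$
By Markov's inequality, for $n\le c_\delta N$,
$$\mathbb P\big(E_n(Y;\mathcal B)^2\le\delta N/12\big)\le\epsilon^{-n}e^{-\delta N/24}\le e^{-\delta N/48}.$$
The claim follows because $c_\delta\le\min(\delta/48,\sqrt{\delta/12})$. ∎

## 4. Proof of Theorem 1

Put $K_y=L^{-1}(\delta_y-1)$. For sufficiently smooth mean-zero $v$,
$$\langle K_y,v\rangle=((L^*)^{-1}v)(y),\qquad\langle s,v\rangle=\langle w,(L^*)^{-1}v\rangle.\tag{9}$$
By (1) and a second-moment computation, $w\in B^{-t}_{2,2}$ almost surely for $t>d/2$. Approximation by trigonometric polynomials then shows that these pairings agree almost surely with the stochastic integrals (1).

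### Lower bound

Fix $j$, put $N=N_j$ and $H=\mathbb R^{\Lambda_j}$, and set
$$\Phi(y)=\eta\,2^{j\gamma}(\langle K_y,\psi_\lambda\rangle)_{\lambda\in\Lambda_j},\qquad S=\eta\,2^{j\gamma}(\langle s,\psi_\lambda\rangle)_{\lambda\in\Lambda_j}=\eta N^{a+1/2}(z_\lambda)_{\lambda\in\Lambda_j}.$$

The distributions $\delta_y-1$ are uniformly bounded in $B^{-d/2}_{2,\infty}$. So the $K_y$ are uniformly bounded in $B^{\gamma-d/2}_{2,\infty}$, and (W) gives $\|\Phi(y)\|^2\le C\eta^2N$.

By (9), the estimate $|\widehat L(k)|\asymp|k|^\gamma$, and (W),
$$\int\langle\Phi,v\rangle^2\asymp\eta^22^{2j\gamma}\Big\|\sum_{\lambda\in\Lambda_j}v_\lambda\psi_\lambda\Big\|_{B^{-\gamma}_{2,2}}^2\asymp\eta^2\|v\|^2.$$
Thus, for a small fixed $\eta>0$, Proposition 7 applies with $P=0$ and with $\delta$ independent of $j$.

Take the coordinate basis and $n=\lfloor c_\delta N\rfloor$. By Borel–Cantelli, almost surely for all large $j$,
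$$2^dN\,(S^*_{n+1})^2\ge E_n(S;\mathcal B)^2\ge c_\delta^2N^2r(N)^2.$$
In terms of $z$, this says that
$$\#\{\lambda\in\Lambda_j:|z_\lambda|\ge c\,u(N_j)\}\ge c_\delta N_j\quad\text{for all large }j.\tag{10}$$
Now let $n$ be any large integer, and choose the least $j$ with $c_\delta N_j\ge n$. Then $N_j\le Cn$, and so $z_n^*\ge c\,u(Cn)$.

### Upper bound

The next lemma uses the standard truncation argument of [Pr].

**Lemma 8.** Let $f_\lambda$, $\lambda\in\Lambda_j$, be mean-zero functions bounded by $C_0$. Suppose that each support has measure at most $C_0/N_j$ and meets at most $C_0$ of the others. Then $V=\#\{\lambda\in\Lambda_j:|\langle w,f_\lambda\rangle|>t\}$ satisfies
$$\mathbb EV+\operatorname{Var}V\le Ch(t),$$
where $C$ depends only on $C_0$ and $d$.

*Proof.* The last term of (1) is nonzero with probability at most $C_0\bar\nu(t)/N_j$. The sum of the other two terms is centered, with variance at most
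$$C_0^3N_j^{-1}\Big(\sigma^2+\int_{|x|\le t}x^2\,\nu(dx)\Big).$$
Chebyshev's inequality gives $\mathbb P(|\langle w,f_\lambda\rangle|>t)\le Ch(t)/N_j$, so $\mathbb EV\le Ch(t)$. Functions with disjoint supports give independent variables. Hence $\operatorname{Var}V\le(C_0+1)\mathbb EV$. ∎

Write $w=w_0+w_1$, where $w_1$ consists of the finitely many jumps of size greater than $1$. The Pruitt function $h_0$ of $w_0$ satisfies $h_0(t)\le\min(h(t),Ct^{-2})$.

The functions $f_\lambda=N_j^{-1/2}\psi_\lambda$ satisfy the hypotheses of Lemma 8. Set
$$\xi_\lambda=N_j^{-a}\langle w_0,f_\lambda\rangle,\qquad\zeta_\lambda=N_j^{-a}\langle w_1,f_\lambda\rangle.$$
At level $j$, the sequence $\zeta$ has at most $C_w$ nonzero entries, each of modulus at most $C_wN_j^{-a}$. Since $a>0$, it belongs to every $\ell_q$ with $q>0$.

We will use that $U(n)\to0$, that $n^AU(n)$ is nondecreasing, and that $U(n)\ge r(1)n^{-A}$.

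*Step 1: the coefficients of the noise.* Let $n=N_J$. For $i\ge1$, let $V_i$ count the $\lambda\in\Lambda_{J+i}$ with $|\xi_\lambda|>U(n)$. Put
$$t_i=U(n)N_{J+i}^a,\qquad m_i=n\,2^{-ida/A}.$$

* If $m_i\ge1$, take $t=m_i$ in the definition of $U(n)$. This gives $t_i\ge(n/m_i)^ar(m_i)\ge r(m_i)$, so $h_0(t_i)\le m_i$.
* If $m_i<1$, then $t_i\ge r(1)m_i^{-A}$. So $h_0(t_i)\le Cm_i^{2A}\le Cm_i$.

Lemma 8, applied to $w_0$, gives $\mathbb EV_i+\operatorname{Var}V_i\le Cm_i$. The $m_i$ decrease geometrically. By Minkowski's inequality, $V=\sum_iV_i$ therefore satisfies
$$\mathbb EV\le Cn,\qquad\sqrt{\operatorname{Var}V}\le C\sum_i\sqrt{m_i}\le C\sqrt n.$$
Hence $\mathbb P(V>\mathbb EV+n)\le C/N_J$, which is summable in $J$.

The levels $j\le J$ contain fewer than $2^dn$ indices. So there is a deterministic integer $K$ such that, almost surely, $\xi^*_{KN_J}\le U(N_J)$ for all large $J$. For $KN_J\le m<KN_{J+1}$ we obtain
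$$\xi_m^*\le U(N_J)\le(m/N_J)^AU(m)\le CU(m).\tag{11}$$

*Step 2: applying $L^{-1}$.* For $0<q\le\infty$, put $\tau_q=\tau-d/p+d/q$. The sequence $\xi+\zeta$ represents $w$ in the normalization (W) for $B^{\tau_q-\gamma}_{q,q}$. The sequence $z$ represents $s$ in the normalization for $B^{\tau_q}_{q,q}$. Neither normalization depends on $q$.

Take $q=1/(2A)$. By admissibility, $z=\mathcal M(\xi+\zeta)$ for a deterministic linear map $\mathcal M$ that is bounded on both $\ell_\infty$ and $\ell_q$.

Split $\xi=\xi'+\xi''$, where $\xi'$ retains the $n$ largest entries. Then
$$z_n^*\le\|\mathcal M\xi''\|_\infty+n^{-1/q}\|\mathcal M(\xi'+\zeta)\|_q\le C\Big(\frac1n\sum_{m\le n}(\xi_m^*)^q+\frac{\|\zeta\|_q^q}n\Big)^{1/q}.$$
Apart from finitely many initial values of $m$, (11) gives $(\xi_m^*)^q\le C(n/m)^{1/2}U(n)^q$ for $m\le n$. Therefore
$$(z_n^*)^q\le CU(n)^q+C_w/n.$$
Since $U(n)^q\ge r(1)^qn^{-1/2}$, the last term is eventually negligible. This proves Theorem 1. ∎

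## 5. Proofs of Theorems 2, 3 and 4

### Proof of Theorem 2

Since $E_n\ge n^{1/p}z^*_{2n}$, Theorem 1 gives, for large $n$,
$$E_n\ge cR(Cn).\tag{12}$$

Suppose for the moment that $\theta>1/2$, and take $A\ge a+1/2$. By (2), $R$ is decreasing and $t^{a+1/2}u(t)$ is nonincreasing. Splitting the supremum defining $U(m)$ at $t=n$ shows that
$$U(m)\le(n/m)^{a+1/2}U(n)\qquad(m\ge n).$$
Since $a+1/2>1/p$, summation gives, for large $n$,
$$E_n\le Cn^{1/p}U(n)=C\sup_{1\le t\le n}(t/n)^{A-1/p}R(t)\qquad(\theta>1/2).\tag{13}$$

**(a)** By (12), (3) and the monotonicity of $r$, we have $\kappa\le\theta-1+1/\beta$.

Conversely, take $A=\max(1,a+1/\beta)$, and let $1-\theta<b<1/\beta$. By (3), $u(t)\le Ct^{-a-b}$ for $t\ge1$. Hence $U(n)\le Cn^{-a-b}$. Since $a+b>1/p$, Theorem 1 gives $E_n=O(n^{-(\theta-1+b)})$. Let $b\uparrow1/\beta$.

**(b)** If $r$ is doubling, there is $B$ such that $u(t)\le C(n/t)^Bu(n)$ for $1\le t\le n$. For $A\ge B$ we get $U(n)\asymp u(n)\asymp u(Cn)$. The assertions now follow from Theorem 1, (12) and (13).

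**(c)** Choose $B$ with $\omega(t)\le C(n/t)^B\omega(n)$ for $1\le t\le n$. Take $A\ge B+1/p+1$ in (13). Then
$$\frac{E_n}{\omega(n)}\le C\sup_{1\le t\le n}\frac tn\cdot\frac{R(t)}{\omega(t)}.$$
The upper limit of the right side is at most $C\limsup R/\omega$.

For the converse, apply (12) with $n=\lfloor t/C\rfloor$. This gives $E_n\ge cR(t)$, and $\omega(n)\asymp\omega(t)$.

**(d)** The upper bound follows from (12) and (3).

Let $0<b<\theta-1+1/\underline\beta$ and $\epsilon>0$. Choose $A$ so that also $(A-1/p)\epsilon\ge b$. By (3), there are arbitrarily large $t_0$ with $R(t_0)\le t_0^{-b}$. Put $n=\lceil t_0^{1+\epsilon}\rceil$ and split the supremum in (13) at $t_0$:
$$E_n\le C\max\big(R(1)t_0^{-b},\,R(t_0)\big)\le Ct_0^{-b}.$$
Thus $\overline\kappa\ge b/(1+\epsilon)$. ∎

### Proof of Theorem 3

Here $a=\theta-1/2>0$, so $s\in L_2$ almost surely by (13).

For an integer $M\ge1$, let $P$ project $H=L_2(\mathbb T^d)$ onto the frequencies $|k|_\infty\le M$. Its rank is $N=(2M+1)^d$. Put
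$$\Phi(y)=\eta M^\gamma(I-P)K_y,\qquad S=\eta M^\gamma s.$$
By Parseval's identity and $2\gamma>d$,
$$\|\Phi(y)\|^2=\eta^2M^{2\gamma}\sum_{|k|_\infty>M}|\widehat L(k)|^{-2}\asymp\eta^2N,\qquad\int\langle\Phi,v\rangle^2\le C\eta^2\|v\|^2.$$
The identity linking $S$ and $\Phi$ holds for trigonometric polynomials $v\in\ker P$ by (9). It extends to all of $\ker P$ by continuity in probability.

Proposition 7 therefore applies, with $\eta$ and $\delta$ depending only on $L$ and $d$. Given $n$, choose the least $M$ with $c_\delta N\ge2n$. Then $N\le Cn$ and
$$\mathbb P\big(E_n(s;\mathcal B)\le cR(N)\big)\le e^{-2n}.$$
Since $R$ is decreasing, this proves (5).

Part (i) follows from a union bound, Borel–Cantelli and Theorem 2(b).

For (ii), fix $\epsilon>0$ and put $m=\lceil n^{1+\epsilon}\rceil$. For large $n$, there are at most $e^m$ subspaces spanned by $n$ elements of $\mathcal D_n$. Extend an orthonormal basis of each subspace to one of $L_2$. By (5), applied with $m$ terms, and Borel–Cantelli, the approximation error from $\mathcal D_n$ is eventually at least $cR(Cm)$.

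Consecutive values of $m$ have ratio tending to $1$. So (3) bounds the exponent by $(1+\epsilon)(\theta-1+1/\beta)$. Let $\epsilon\downarrow0$ along a sequence. ∎

### Proof of Theorem 4

The hypothesis on $\tau$ says that $a>0$, and the sequence in the statement is $(R(N_j))_j$. Put $Z_j=\sum_{\lambda\in\Lambda_j}|z_\lambda|^p$. By (W), $s\in B^\tau_{p,q}$ if and only if $(Z_j)\in\ell_{q/p}$.

By (10), almost surely $Z_j\ge cR(N_j)^p$ for all large $j$. This proves the negative assertion.

For the positive assertion, apply Theorem 1 with $\tau+ad/2$ in place of $\tau$, and with $A>1/p$. The coefficients become $\tilde z_\lambda=N_j^{a/2}z_\lambda$, and $u$ becomes $\tilde u(t)=t^{-a/2}r(t)$. For $N_i\le m<N_{i+1}$, Theorem 1 gives
$$(\tilde z_m^*)^p\le C_w\sum_{l\le i}(N_l/N_i)^{Ap}\,\tilde u(N_l)^p.$$
Since $|\Lambda_j|<N_{j+1}$ and $Ap>1$,
$$Z_j\le N_j^{-ap/2}\sum_{m<N_{j+1}}(\tilde z_m^*)^p\le C_wN_j^{-ap/2}\sum_{l\le j}N_l\,\tilde u(N_l)^p=C_w\sum_{l\le j}2^{-(j-l)dap/2}R(N_l)^p.$$
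Convolution with a geometrically decreasing sequence is bounded on $\ell_{q/p}$ for every $q/p\in(0,\infty]$. This proves the criterion.

Finally, take $L=I$ and $p<\beta$. By (3), the sequence $2^{j(\tau+d)}r(2^{jd})$ decays geometrically if $\tau<d/\beta-d$. It is unbounded if $d/\beta-d<\tau<d/p-d$. So the critical smoothness is $d/\beta-d$. ∎

**Remark.** The negative assertion transfers to $\mathbb R^d$, the setting of [AF1]. Let $p<\beta$ and $\tau>d/\beta-d$. By a partition of unity, some smooth $\varphi$ supported in a small cube satisfies $\varphi w\notin B^\tau_{p,p}$ with positive probability. Up to smooth terms, the noise on $\mathbb R^d$ contains infinitely many independent copies of $\varphi w$. Hence it is almost surely not locally in $B^\tau_{p,p}$.

## 6. Proof of Theorem 5

The function $\bar\nu$ is slowly varying at $0$, so $\int_0^t\bar\nu\sim t\bar\nu(t)$. Hence
$$\int_{|x|\le t}|x|\,\nu(dx)=\int_0^t(\bar\nu(x)-\bar\nu(t))\,dx=o(t\bar\nu(t)).\tag{14}$$
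In particular, $h(t)\sim\bar\nu(t)$. Also, the atoms $(y_i,x_i)$ of $\Pi$ satisfy $\sum|x_i|<\infty$ almost surely, and $\langle w,f\rangle=\sum x_if(y_i)$ for bounded mean-zero $f$.

For $\lambda=(j,m)$, let $f_\lambda$ now denote the periodization of $\chi(2^j\cdot-m)$. The vanishing moments give $\int\chi=0$, so Lemma 8 applies to these functions. Put $\alpha=a\log2$. Integration by parts gives
$$|z_\lambda|=e^{-\alpha j}|\langle w,f_\lambda\rangle|\le C_we^{-\alpha j}.\tag{15}$$

*Step 1: the tail of one coefficient.* Put $\varpi=\ell\,2^{-j}\bar\nu(t)$. We claim that
$$\mathbb P(|\langle w,f_\lambda\rangle|>t)=(1+o(1))\,\varpi\quad\text{uniformly as }t\to0\text{ and }\varpi\to0.\tag{16}$$
In this regime $j\to\infty$, so the terms of the periodization do not overlap.

Write $\langle w,f_\lambda\rangle=X'+X''$, where $X'$ collects the jumps with $|x|>t$. By (14) and Markov's inequality, $\mathbb P(|X''|>t)=o(\varpi)$.

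The number of jumps with $|x|>t$ located in $\{f_\lambda\ne0\}$ is Poisson with mean $\varpi$. Thus $\mathbb P(X'\ne0)\le\varpi$. Restricting to the event that there is exactly one such jump gives
$$\mathbb P(|X'|>2t)\ge e^{-\varpi}\,2^{-j}\int_{\{\chi\ne0\}}\bar\nu\big(t\max(1,2/|\chi(y)|)\big)\,dy=(1-o(1))\,\varpi.$$
The last step uses slow variation and dominated convergence. These three estimates prove (16).

*Step 2: counting.* Let $V(T)$ count the $\lambda$ of level $j\le2T/\alpha$ with $|z_\lambda|>e^{-T}$. By (15), almost surely for large $T$, this counts all coefficients exceeding $e^{-T}$ in modulus.

Let $V_j$ be the contribution of level $j$, and put $t_j=e^{\alpha j-T}$. Lemma 8 gives
$$\mathbb EV_j+\operatorname{Var}V_j\le Ch(t_j)\le CT^\rho.$$
The levels $j<\sqrt T$ contribute $O(T^{\rho+1/2})$ to $\mathbb EV(T)$. The levels with $t_j>e^{-\sqrt T}$ contribute $O(T^{1+\rho/2})$. On the remaining levels (16) applies uniformly. Therefore
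$$\mathbb EV(T)\sim b\ell\sum_{j\ge0}(T-\alpha j)_+^\rho\sim\Gamma\,T^{\rho+1},\qquad\Gamma=\frac{b\ell}{(\rho+1)\alpha}.$$

By Minkowski's inequality, $\operatorname{Var}V(T)\le CT^{\rho+2}$. Hence $\operatorname{Var}V(T)/(\mathbb EV(T))^2=O(T^{-\rho})$.

Chebyshev's inequality and Borel–Cantelli give $V(T_i)\sim\Gamma T_i^{\rho+1}$ almost surely along $T_i=i^{2/\rho}$. Since $V$ is nondecreasing and $T_{i+1}/T_i\to1$, the same holds as $T\to\infty$.

Inverting this relation gives $-\log z_n^*\sim(n/\Gamma)^{1/(\rho+1)}$. Taking the $\ell_p$ norm of the tail of a stretched-exponential sequence changes it by at most a polynomial factor. So $-\log E_n$ has the same asymptotics. ∎

## 7. What is not settled

When $r$ is not doubling, Theorem 2 determines the exponent and, for $\theta>1/2$, all attainable doubling rates. It does not give the order of $E_n$ at every $n$. The formula in Theorem 2(b) does fail without doubling: for Laplace noise, $r(n)$ decays exponentially, while Theorem 5 gives $E_n=\exp(-\Theta(\sqrt n))$. Theorem 4 does not treat the endpoint $\tau=\gamma+d/p-d$.
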